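# A short proof that guided proposals are equivalent to diffusion bridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schauer, van der Meulen and van Zanten proved that the law of a diffusion bridge is equivalent to that of a guided proposal, with density proportional to an explicit weight $\psi_T$. We give a proof of about one page. It rests on the observation that $t\mapsto\psi_t$ has integrable total variation. The proof does not need their Gaussian upper bound on the unknown transition density. Their assumption on the speed at which the proposal reaches its endpoint is used only to show that $\psi_T>0$. We also give a short proof of their companion theorem on linear auxiliary processes, including its iterated-logarithm rate.

## 1. Setting and results

Fix $T>0$ and $u,v\in\mathbb R^d$. Consider the diffusion

$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=u,$$

and an auxiliary diffusion $\tilde X$ with coefficients $\tilde b,\tilde\sigma$. Put $a=\sigma\sigma^\top$ and $\tilde a=\tilde\sigma\tilde\sigma^\top$. Let $L,\tilde L$ be the generators and $p,\tilde p$ the transition densities. Write

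$$h(t,x)=\tilde p(t,x;T,v),\qquad r=\nabla_x\log h,\qquad H=-\nabla_x^2\log h,\qquad \tau=T-t .$$

The standing assumptions of [1] include Lipschitz coefficients and smooth transition densities. We use only the following part of them.

- The drifts $b,\tilde b$ are continuous, and Lipschitz in $x$ uniformly in $t$. The coefficients $\sigma,\tilde\sigma$ are bounded, and Lipschitz in $(t,x)$.
- For each $(s,x)$, the map $(t,y)\mapsto p(s,x;t,y)$ is continuous on $(s,T]\times\mathbb R^d$. Also $p(0,u;T,v)>0$.
- On $[0,T)\times\mathbb R^d$, the function $h$ is positive and $C^{1,2}$, and $(\partial_t+\tilde L)h=0$.

The letters $c,C$ denote positive deterministic constants that may change from line to line. Constants implied by $O(\cdot)$ are also deterministic.

Assumption 1 of [1] concerns only the auxiliary process.

**(A1)** There are $C,\lambda>0$ such that the following hold.

1. For every bounded continuous $f$ on $[0,T]\times\mathbb R^d$, we have $\int f(t,x)h(t,x)\,dx\to f(T,v)$ as $t\uparrow T$.
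2. For all $t<T$ and all $x,y$,
$$|r(t,x)|\le C\Big(1+\frac{|x-v|}{\tau}\Big),\quad |r(t,x)-r(t,y)|\le C\frac{|x-y|}{\tau},\quad \|H(t,x)\|\le C\frac{1+|x-v|}{\tau}.$$
3. For all $t<T$ and all $x$, we have $h(t,x)\le C\tau^{-d/2}e^{-\lambda|x-v|^2/\tau}$.

We work on $\Omega=C([0,T),\mathbb R^d)$, with coordinate process $X$ and natural filtration $(\mathcal F_t)$. Let $P$ be the law of the original diffusion. The **bridge** $P^\star$ is, as usual, the probability measure determined by

$$P^\star(\Gamma)=\frac{E[\mathbf 1_\Gamma\, p(s,X_s;T,v)]}{p(0,u;T,v)},\qquad \Gamma\in\mathcal F_s,\ s<T. \tag{1}$$

The **guided proposal** $P^\circ$ is the law of the solution of

$$dX_t=(b+ar)(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=u. \tag{2}$$

Under (A1), the coefficients of (2) are locally Lipschitz in $x$ and of linear growth on each $[0,t]$ with $t<T$. So (2) has a unique solution on $[0,T)$. The **weight** is

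$$\psi_t=\exp\int_0^tG(s,X_s)\,ds,\qquad G=(b-\tilde b)^\top r+\tfrac12\operatorname{tr}\big[(a-\tilde a)(rr^\top-H)\big].$$

Assumption 2 of [1] is a global Gaussian upper bound on $p(s,x;t,y)$. We do not use it. Assumption 3 of [1] is:

**(A3)** There are $\varepsilon\in(0,1/6)$ and a finite random variable $M$ such that, $P^\circ$-a.s., $|X_t-v|\le M\tau^{1/2-\varepsilon}$ for all $t<T$.

**Theorem 1.** *Assume (A1) and $\tilde a(T,v)=a(T,v)$. Then $\psi_T=\lim_{t\uparrow T}\psi_t$ exists $P^\circ$-a.s. and in $L^1(P^\circ)$. Moreover $P^\star\ll P^\circ$, with*

$$\frac{dP^\star}{dP^\circ}=\frac{\tilde p(0,u;T,v)}{p(0,u;T,v)}\,\psi_T. \tag{3}$$

*If (A3) also holds, then $\psi_T=\exp\int_0^TG(t,X_t)\,dt$ with an a.s. absolutely convergent integral, and $P^\star$ and $P^\circ$ are equivalent.*

Under (A3), both laws are therefore carried by paths that extend continuously with $X_T=v$. The Borel $\sigma$-field of $C([0,T],\mathbb R^d)$ is generated by the coordinates $X_s$ with $s<T$, so the conclusion holds on that space too. Thus Theorem 1 contains the main theorem of [1], which is Theorem 1 there.

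The next result contains Theorem 2 of [1].

**Theorem 2.** *Let $d\tilde X_t=(\tilde B(t)\tilde X_t+\tilde\beta(t))\,dt+\tilde\sigma(t)\,dW_t$, where $\tilde B,\tilde\beta$ are continuous, $\tilde\sigma$ is Lipschitz, and $\tilde a(t)\ge cI$.*

*(i) Then (A1) holds.*

*(ii) Suppose also that $\tilde a(T)=a(T,v)$ and that $a(t,x)\ge cI$ for all $(t,x)$. Then there is a finite random variable $M$ such that, $P^\circ$-a.s.,*

$$|X_t-v|\le M\sqrt{\tau\log\log(e+1/\tau)}\qquad\text{for all }t<T.$$

*In particular, (A3) holds.*

## 2. Previous work and what is new

Guided proposals go back to Clark [2] and Delyon and Hu [3]. The difficulty in Theorem 1 is to show that no mass is lost as $t\uparrow T$.

The proof in [1] stops the process when it leaves the tube $|x-v|<m\tau^{1/2-\varepsilon}$ and bounds $\psi$ inside the tube. It controls the paths that leave by the strong Markov property and a Gaussian convolution estimate based on Assumption 2. It then takes a double limit in $t$ and $m$ and applies Scheffé's lemma.

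The later proofs known to me either keep this structure or treat a special case.

- Bierkens, van der Meulen and Schauer [4] adapt it to hypoelliptic diffusions, assuming $p\le C\tilde p$.
- Corstanje, van der Meulen and Schauer [5] give an abstract version for Markov processes, which is applied to manifolds in [6]. The localised bound and the double limit become hypotheses to be verified.
- Pieper-Sethmacher, van der Meulen and van der Vaart [7] follow similar steps for SPDEs with additive noise. They assume a two-sided comparison of the true and auxiliary densities.
- For constant $\sigma$ and a bounded perturbation of a linear drift, van der Meulen [8] treats a related conditioning by a change of measure from the linear process, as in [3]. That route needs the two processes to have the same diffusion matrix.

The proof of Theorem 2(ii) in [1] uses a random fundamental matrix and nine auxiliary lemmas. A different argument in [4] gives the weaker rate $\sqrt{\tau\log(1/\tau)}$. Its hypothesis, in the present setting, requires $a(T,\cdot)$ to be constant.

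**What is new.** To my knowledge, the following are new.

1. *The proof of Theorem 1.* The single estimate $E^\circ\int_0^T|\dot\psi_t|\,dt<\infty$ replaces the tubes, the exit estimate, the convolution lemma, the double limit and Scheffé's lemma.
2. *Weaker hypotheses.* Assumption 2 of [1] is unnecessary, and (3) holds without (A3). Section 5 shows in addition that (A3) is necessary for equivalence.
3. *The proof of Theorem 2(ii).* It consists of two scalar Itô computations.

Several ingredients are borrowed. Step 1 below is the usual exponential change of measure [1, 9]. The pointwise bound on $G$ is essentially that of [1], and a limit like (7) is used in [1, 3, 5]. The space-time integrability of $(L-\tilde L)h$ is the basic estimate of Levi's parametrix method [10]. Lyapunov supermartingales are used for guided processes in [5].

All of these ingredients are proved below. We quote only textbook stochastic calculus [11].

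## 3. Proof of Theorem 1

**Step 1. Change of measure before time $T$.** Since $\nabla h=hr$ and $\nabla^2h=h(rr^\top-H)$, the backward equation gives

$$(\partial_t+L)h=(L-\tilde L)h=Gh.$$

By Itô's formula, $Z_t=h(t,X_t)/(h(0,u)\psi_t)$ therefore satisfies $dZ_t=Z_t\,r^\top\sigma\,dW_t$ under $P$, with $Z_0=1$.

Fix $t<T$. Stopped when $|X|$ reaches $n$, the process $Z$ is a bounded martingale on $[0,t]$. By Girsanov's theorem, using it as a density adds the drift $ar$ up to that time. By uniqueness for (2), the measures $P^\circ$ and $Z_t\,P$ agree on the $\mathcal F_t$-measurable subsets of $\{\sup_{s\le t}|X_s|<n\}$. Letting $n\to\infty$ gives

$$h(0,u)\,E^\circ[F\psi_t]=E[F\,h(t,X_t)]\qquad\text{for all }\mathcal F_t\text{-measurable }F\ge0. \tag{4}$$

**Step 2. The weight has integrable variation.** Put $z=|x-v|/\sqrt\tau$. The Lipschitz conditions, the equality $a(T,v)=\tilde a(T,v)$ and (A1.2) give

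$$|b-\tilde b|\le C(1+z),\qquad \|a-\tilde a\|\le C\sqrt\tau\,(1+z),\qquad |r|\le C\frac{1+z}{\sqrt\tau},\qquad \|H\|\le C\frac{1+z}{\tau}.$$

Hence

$$|G|\le C\tau^{-1/2}(1+z)^3. \tag{5}$$

Let $g=(1+z)^3h$. By (A1.3), $g\le C\tau^{-d/2}e^{-\lambda z^2/2}$. So $\int g(t,x)\,dx\le C$, and $g$ is bounded outside the compact set $[T/2,T]\times\{|x-v|\le1\}$. On that set, the density $p(0,u;t,x)$ of $X_t$ is bounded, by continuity. Therefore

$$\sup_{t<T}E[g(t,X_t)]<\infty. \tag{6}$$

Now $\dot\psi_t=G(t,X_t)\psi_t$. By Tonelli's theorem, (4) with $F=|G(t,X_t)|$, and (5)–(6),

$$h(0,u)\,E^\circ\!\int_0^T|\dot\psi_t|\,dt=\int_0^TE\big[(|G|h)(t,X_t)\big]\,dt\le C\int_0^T\frac{dt}{\sqrt{T-t}}<\infty .$$

So $\psi_t$ converges to a limit $\psi_T$, both $P^\circ$-a.s. and in $L^1(P^\circ)$.

**Step 3. Identification of the limit.** For every $s<T$ and every $x$,

$$\lim_{t\uparrow T}\int p(s,x;t,y)\,h(t,y)\,dy=p(s,x;T,v). \tag{7}$$

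To see this, fix $s'\in(s,T)$ and a continuous, compactly supported $\chi\colon\mathbb R^d\to[0,1]$ that equals $1$ on $\{|y-v|\le1\}$. Apply (A1.1) to $f(t,y)=\chi(y)\,p(s,x;t\vee s',y)$. The rest of the integral is at most $\sup_{|y-v|\ge1}h(t,y)$, which tends to $0$ by (A1.3).

Let $\mu$ be the measure whose density with respect to $P^\circ$ is the right side of (3). For $\Gamma\in\mathcal F_s$ with $s<T$, Step 2, (4) and the Markov property give

$$p(0,u;T,v)\,\mu(\Gamma)=\lim_{t\uparrow T}E[\mathbf 1_\Gamma\,h(t,X_t)]=\lim_{t\uparrow T}E\Big[\mathbf 1_\Gamma\int p(s,X_s;t,y)\,h(t,y)\,dy\Big].$$

Taking $s=0$ and $\Gamma=\Omega$, we get $\mu(\Omega)=1$ from (7). For general $s$ and $\Gamma$, Fatou's lemma with (7) and (1) gives $\mu(\Gamma)\ge P^\star(\Gamma)$. The same inequality holds for the complement of $\Gamma$, so it is an equality. The algebra $\bigcup_{s<T}\mathcal F_s$ generates the $\sigma$-field of $\Omega$, so $\mu=P^\star$. This proves (3).

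**Step 4. Positivity.** Under (A3), the bound (5) gives

$$|G(t,X_t)|\le C(1+M)^3\,\tau^{-1/2-3\varepsilon}.$$

This is integrable on $[0,T)$ because $\varepsilon<1/6$. So $\psi_T=\exp\int_0^TG(t,X_t)\,dt>0$ holds $P^\circ$-a.s., and the two measures are equivalent. ∎

## 4. Proof of Theorem 2

### Part (i)

Let $\Phi(t,s)$ solve $\partial_t\Phi(t,s)=\tilde B(t)\Phi(t,s)$ with $\Phi(s,s)=I$. On $[0,T]^2$, this matrix and its inverse are bounded, and $\Phi(t,s)=I+O(|t-s|)$. Given $\tilde X_t=x$, variation of constants gives

$$\Phi(t,T)\tilde X_T=x+\int_t^T\Phi(t,s)\tilde\beta(s)\,ds+\int_t^T\Phi(t,s)\tilde\sigma(s)\,dW_s .$$

Hence $h(t,\cdot)$ is $|\det\Phi(t,T)|$ times the density of the normal law $N(v_t,\Sigma_t)$, where

$$v_t=\Phi(t,T)v-\int_t^T\Phi(t,s)\tilde\beta(s)\,ds,\qquad \Sigma_t=\int_t^T\Phi(t,s)\tilde a(s)\Phi(t,s)^\top ds .$$

With $A=\tilde a(T)$, these formulas give

$$v_t=v+O(\tau),\qquad c\tau I\le\Sigma_t\le C\tau I,\qquad \Sigma_t=\tau A+O(\tau^2). \tag{8}$$

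As $t\uparrow T$, the law $N(v_t,\Sigma_t)$ converges weakly to the point mass at $v$, and $\det\Phi(t,T)\to1$. This gives (A1.1). The formulas $r=\Sigma_t^{-1}(v_t-x)$ and $H=\Sigma_t^{-1}$, with (8), give (A1.2). Finally, (A1.3) follows from (8) and $|x-v_t|^2\ge\frac12|x-v|^2-C\tau^2$. ∎

### Part (ii)

We use a standard fact, a continuous-time relative of the Robbins–Siegmund lemma [12].

**Lemma.** *Let $U_t=U_0+\int_0^t\gamma_s\,ds+N_t$ be nonnegative on $[0,T)$, where $U_0$ is a constant and $N$ is a continuous local martingale with $N_0=0$. If $\int_0^T\gamma_s^+\,ds<\infty$ a.s., then $\sup_{t<T}U_t<\infty$ a.s.*

*Proof.* Stop $N$ when $\int_0^t\gamma_s^+\,ds$ reaches $n$. The stopped process is at least $-U_0-n$. It is thus a supermartingale bounded below, so its supremum is a.s. finite. Almost every path is not stopped at all once $n$ is large. ∎

We call $\gamma$ the drift of $U$. From now on we work under $P^\circ$.

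**The squared distance.** By (8),

$$\Sigma_t^{-1}-(\tau A)^{-1}=\Sigma_t^{-1}(\tau A-\Sigma_t)(\tau A)^{-1}=O(1).$$

So $r=-A^{-1}(x-v)/\tau+O(1+|x-v|)$. Put

$$Y_t=A^{-1/2}(X_t-v),\qquad \alpha_t=A^{-1/2}a(t,X_t)A^{-1/2},\qquad Q=|Y|^2,\qquad \xi=Y^\top\alpha Y .$$

The matrix $\alpha$ is bounded. By ellipticity, $\xi\ge\delta Q$ for a constant $\delta\in(0,1)$. Equation (2) becomes

$$dY=\Big(-\frac{\alpha Y}{\tau}+O(1+|Y|)\Big)dt+A^{-1/2}\sigma\,dW .$$

By Itô's formula,

$$dQ=\Big(-\frac{2\xi}{\tau}+R\Big)dt+dN,\qquad d\langle N\rangle=4\xi\,dt,\qquad |R|\le K(1+Q). \tag{9}$$

Here $K$ is a constant, $R$ is continuous on $[0,T)$, and $N$ is a continuous local martingale.

**Convergence to $v$.** By (9), the drift of $e^{-Kt}\tau^{-\delta}Q$ is

$$e^{-Kt}\tau^{-\delta}\Big(\frac{\delta Q-2\xi}{\tau}+R-KQ\Big)\le K\tau^{-\delta}.$$

The right side is integrable, so the Lemma shows that $\tau^{-\delta}Q$ is a.s. bounded. Thus $X_t\to v$. Since $A=a(T,v)$, it follows that $\alpha_t\to I$.

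**The rate.** Let $S=Q/(4\tau)$. By (9), the drift of $e^{S}$ is

$$\frac{e^{S}}{4\tau}\Big(\frac{Q-\frac32\xi}{\tau}+R\Big).$$

For almost every path there is a $t_0<T$ such that $\xi\ge\frac56Q$ and $Q\le1$ on $[t_0,T)$. On that interval the drift is at most

$$\frac{e^{S}(2K-S)}{4\tau}\le\frac{e^{2K}}{4\tau}.$$

Let $\ell(t)=\log(e+1/\tau)$, which is increasing. The drift of $U=e^{S}/\ell^2$ is continuous on $[0,t_0]$ and at most $e^{2K}/(4\tau\ell^2)$ on $[t_0,T)$. Since $\int_0^T dt/(\tau\ell^2)<\infty$, the Lemma shows that $U$ is a.s. bounded. The hypothesis of the Lemma is pathwise, so $t_0$ need not be a stopping time. Therefore

$$\frac{Q_t}{4\tau}\le\log\sup_{s<T}U_s+2\log\ell(t).$$

Since $\log\ell(t)\ge\log\ell(0)>0$ and $|X_t-v|^2\le CQ_t$, this is the claimed bound. ∎

## 5. Complement: (A3) is necessary

This section is not needed for Theorems 1 and 2.

**Proposition 3.** *Assume (A1) and $\tilde a(T,v)=a(T,v)$. If $P^\star$ and $P^\circ$ are equivalent, then the bound in (A3) holds for every $\varepsilon\in(0,1/2)$.*

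*Proof.* Let $k_t=\tau^{\varepsilon-1}(1+|X_t-v|/\sqrt\tau)$. By (4) and (6),

$$E^\circ\int_0^Tk_t\psi_t\,dt\le C\int_0^T\tau^{\varepsilon-1}\,dt<\infty .$$

Equivalence and (3) give $\psi_T>0$, and hence $\inf_t\psi_t>0$, $P^\circ$-a.s. So $J=\int_0^Tk_t\,dt$ is a.s. finite.

By (A1.2), the drift in (2) has norm at most $C\tau^{1/2-\varepsilon}k_t$. Its integral over $[t,T)$ therefore has norm at most $CJ\tau^{1/2-\varepsilon}$. Since $\sigma$ is bounded, the martingale part of (2) is a.s. Hölder continuous of order $1/2-\varepsilon$ on $[0,T]$.

Hence $X_T=\lim_{t\uparrow T}X_t$ exists, and $|X_t-X_T|\le M\tau^{1/2-\varepsilon}$ for a finite random variable $M$. If $X_T\ne v$, then $k_t$ would be of order $\tau^{\varepsilon-3/2}$ near $T$, contradicting $J<\infty$. So $X_T=v$. ∎
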